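# Recursive residual bootstrap for GARCH models and multi-period value-at-risk

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper establishes the validity of the recursive residual bootstrap for strictly stationary GARCH($p,q$) models. The procedure is widely used to attach confidence intervals to conditional value-at-risk (VaR) forecasts, but this use has been justified only for its fixed-design variant and at a horizon of one period. We show that the recursive scheme consistently estimates the joint distribution of a quasi-maximum likelihood estimator and the residual empirical process. The residuals need not be smoothed, and no moment condition is imposed on the returns. For the Student-$t$ criterion, a fractional moment of the innovations is enough. At every fixed horizon, the filtered historical simulation estimator of the conditional VaR is then shown to be asymptotically normal, and its bootstrap intervals have asymptotically exact coverage.

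## 1 Introduction

The ARCH and GARCH models of Engle (1982) and Bollerslev (1986) underlie many forecasts of the value-at-risk (VaR). In filtered historical simulation (FHS; Barone-Adesi et al., 1999), the standardized residuals of a fitted model are fed through its volatility recursion, and the VaR is read from the simulated returns. The forecast carries estimation error from both the coefficients and the residual distribution. A standard way to measure this error is the recursive residual bootstrap of Pascual et al. (2006) and Christoffersen and Gonçalves (2005).

Specifically, consider the GARCH($p,q$) model with $p,q\ge1$,
$$
y_t=\sigma_t\eta_t,\qquad \sigma_t^2=\omega+\sum_{i=1}^q\alpha_iy_{t-i}^2+\sum_{j=1}^p\beta_j\sigma_{t-j}^2,\tag{1.1}
$$
where the $\eta_t$ are $i.i.d.$ with distribution function $F$. The recursive design draws innovations from the residuals and generates a new series from the fitted version of (1.1). The fixed design instead multiplies the resampled innovations by the volatilities fitted to the original data.

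The fixed design is easier to analyze, since its volatilities are not random given the sample; see Cavaliere et al. (2018). Beutner et al. (2024) proved its validity for the one-period VaR estimator studied by Gao and Song (2008) and Francq and Zakoïan (2015). They examined the recursive design by simulation only, and left its theory open. For the recursive design, Hidalgo and Zaffaroni (2007) treated the Gaussian quasi-maximum likelihood estimator (QMLE) and a goodness-of-fit statistic in ARCH($\infty$) models, and Jeong (2017) obtained a second-order refinement in the GARCH($1,1$) model. These two results exclude innovations with infinite fourth moment, and they do not cover residual quantiles. To our knowledge, neither design has been justified for the VaR over several periods.

There are two difficulties. The bootstrap innovations are discrete, so the usual mixing results for GARCH processes do not apply to the bootstrap series. The usual expansion of residual quantiles also relies on a density that the resampling law does not have.

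We make three contributions. First, we derive linear expansions of the QMLE and of the residual distribution function when both the coefficients and the innovation law drift with the sample size. The drifting law may be discrete. All the processes are driven by one sequence of uniform variables, which removes the need for mixing conditions. This coupling goes back to Bickel and Freedman (1981), and for a fixed model expansions of this type are due to Berkes and Horváth (2003, 2004).

Secondly, we prove that the recursive bootstrap is consistent jointly for the QMLE and the residual empirical process, for a class of criteria that includes the Gaussian, Laplace and Student-$t$ likelihoods. As in Neumeyer and Van Keilegom (2019) for regression with independent data, equicontinuity of the residual process takes the place of smoothing.

Finally, we establish the asymptotic normality of the FHS estimator and the validity of its bootstrap intervals at every fixed horizon. The one-period case settles, for model (1.1), the question left by Beutner et al. (2024).

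Section 2 describes the estimators and the bootstrap. Section 3 gives the main asymptotic results, Section 4 applies them to the VaR, and Section 5 concludes. Proofs are collected in the Appendix. We write $\to_p$ for convergence in probability, $\rightsquigarrow$ for weak convergence, and $P^*$ for probability given the sample. The space of continuous functions on $\mathbb R$ that vanish at $\pm\infty$ is denoted by $C_0$. Processes are viewed in the Skorokhod space $D[-\infty,\infty]$, where convergence to a continuous limit is uniform.

## 2 Model and bootstrap procedure

### 2.1 Quasi-maximum likelihood estimation

Let $\theta=(\omega,\alpha_1,\dots,\alpha_q,\beta_1,\dots,\beta_p)'$ range over a compact set $\Theta\subset(0,\infty)\times[0,\infty)^{q+p}$ on which $\sum_j\beta_j<1$. Put $A_\theta(z)=\sum_i\alpha_iz^i$ and $B_\theta(z)=1-\sum_j\beta_jz^j$, and define
$$
c_0(\theta)=\frac{\omega}{B_\theta(1)},\qquad \sum_{k\ge1}c_k(\theta)z^k=\frac{A_\theta(z)}{B_\theta(z)}.
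$$
The volatility and its feasible version are given by
$$
\sigma_t^2(\theta)=c_0(\theta)+\sum_{k=1}^\infty c_k(\theta)y_{t-k}^2,\qquad
\tilde\sigma_t^2(\theta)=c_0(\theta)+\sum_{k=1}^{t-1}c_k(\theta)y_{t-k}^2 .
$$
For a criterion function $L$, let $\hat\theta$ be a measurable minimizer over $\Theta$ of
$$
\sum_{t=1}^n\big\{\log\tilde\sigma_t(\theta)+L\big(y_t/\tilde\sigma_t(\theta)\big)\big\}.\tag{2.1}
$$
The residuals are $\hat\eta_t=y_t/\tilde\sigma_t(\hat\theta)$, and $\hat F$ is their empirical distribution function.

The vector $Z_t=(y_t^2,\dots,y_{t-q+1}^2,\sigma_t^2,\dots,\sigma_{t-p+1}^2)'$ satisfies $Z_t=M_tZ_{t-1}+N_t$. The entries of $M_t$ and $N_t$ are nonnegative, continuous in $\theta$, and affine in $\eta_t^2$. Model (1.1) has a strictly stationary solution if and only if
$$
\gamma(\theta,F)=\inf_{k\ge1}k^{-1}E\log\|M_k\cdots M_1\|<0;
$$
see Bougerol and Picard (1992). Here $\|\cdot\|$ is the Euclidean norm or the induced matrix norm.

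### 2.2 The recursive design

The bootstrap has three steps.

1. Draw $\eta_1^*,\dots,\eta_n^*$ independently from $\hat F$.
2. Generate $y_1^*,\dots,y_n^*$ from (1.1) with coefficients $\hat\theta$ and these innovations. Use the *zero start*, that is, $y_t^*=0$ and $\sigma_t^{*2}=c_0(\hat\theta)$ for $t\le0$.
3. Compute the estimator $\hat\theta^*$ and the residual distribution function $\hat F^*$ from the new series, as in Section 2.1.

**Remark 2.1** (Scale of the residuals). Let $\psi(x)=xL'(x)$. Since $\tilde\sigma_t^2(\theta)$ is homogeneous of degree one in $(\omega,\alpha_1,\dots,\alpha_q)$, the first-order condition for (2.1) gives
$$
\int\psi\,d\hat F=1\quad\text{whenever }\hat\theta\text{ is interior to }\Theta.\tag{2.2}
$$
Thus the residuals already obey the normalization imposed on $F$ below. They need not be rescaled. They need not be centered either, because we do not assume $E\eta_t=0$.

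## 3 Asymptotic properties

### 3.1 Expansions under drifting parameters

Let $\theta_0$ be the true coefficient vector and $\chi(x)=x\psi'(x)$. We work under three conditions.

**Assumption 1.** $L$ is even and continuous, $L(0)=0$, and $L$ is twice continuously differentiable on $(0,\infty)$. Both $\psi$ and $\chi$ extend continuously to the origin with value zero. For some constant $m$, $0<\chi(x)\le m\psi(x)$ for all $x\ne0$.

**Assumption 2.** $F$ has a positive continuous density $f$, and $xf(x)\to0$ as $|x|\to\infty$. Moreover, $E\psi(\eta_t)=1$ and $E\Upsilon(\eta_t)<\infty$, where $\Upsilon(x)=\psi^2(x)+|x|^\iota$ for some $\iota\in(0,1]$.

**Assumption 3.** $\theta_0$ is interior to $\Theta$, the polynomials $A_{\theta_0}$ and $B_{\theta_0}$ have no common zero, and $\gamma(\theta_0,F)<0$. The data come from the strictly stationary solution.

Assumption 1 holds for $L(x)=x^2/2$, $L(x)=|x|$ and $L(x)=\frac{\nu+1}{2}\log(1+x^2/\nu)$. For these choices, Assumption 2 asks for a finite fourth moment, a finite second moment and a finite fractional moment of $\eta_t$, respectively. The equation $E\psi(\eta_t)=1$ only fixes the scale of the innovations. Assumption 3 is the usual condition for asymptotic normality (Francq and Zakoïan, 2004), and it allows integrated GARCH models.

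Call a nonrandom sequence $(\theta_n,F_n)$ *regular* if $\theta_n\to\theta_0$ and

- (R1) $\int\psi\,dF_n=1$ for all large $n$, and $\int\Upsilon\,dF_n\to\int\Upsilon\,dF$;
- (R2) $\sqrt n(F_n-F)$ converges uniformly to some $g\in C_0$.

Let $\{U_t\}$ be $i.i.d.$ standard uniform variables, and set $\eta_t=F^{-1}(U_t)$ and $\eta_{n,t}=F_n^{-1}(U_t)$. The series $\{y_t\}$ is the stationary process with coefficients $\theta_0$ and innovations $\eta_t$. The series $\{y_{n,t}\}$ has coefficients $\theta_n$ and innovations $\eta_{n,t}$, and either is stationary or has the zero start. Define
$$
D_t=\frac{\partial\log\sigma_t(\theta_0)}{\partial\theta},\qquad J=E(D_tD_t'),\qquad\kappa=E\chi(\eta_t).
$$

**Theorem 3.1.** *Suppose that Assumptions 1–3 hold and $(\theta_n,F_n)$ is regular. If $\hat\theta$ and $\hat F$ are computed from $y_{n,1},\dots,y_{n,n}$, then, uniformly in $x$,*
$$
\sqrt n(\hat\theta-\theta_n)=\frac{(\kappa J)^{-1}}{\sqrt n}\sum_{t=1}^n\{\psi(\eta_t)-1\}D_t+o_p(1),\tag{3.1}
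$$
$$
\sqrt n\{\hat F(x)-F_n(x)\}=\frac1{\sqrt n}\sum_{t=1}^n\Big[I(\eta_t\le x)-F(x)+\frac{xf(x)}{\kappa}\{\psi(\eta_t)-1\}\Big]+o_p(1).\tag{3.2}
$$
*The two sides converge weakly, jointly in (3.1) and (3.2), to a centered Gaussian pair $(\zeta,\mathbb F)$ with $\mathbb F\in C_0$ almost surely. Moreover, $P(\int\psi\,d\hat F=1)\to1$ and $\int\Upsilon\,d\hat F\to_p\int\Upsilon\,dF$.*

The leading terms in (3.1) and (3.2) are the same for all regular sequences. The observed data correspond to the constant sequence $(\theta_0,F)$.

### 3.2 Consistency of the bootstrap

The conclusions of Theorem 3.1 say that $(\hat\theta,\hat F)$ is itself regular in a stochastic sense. The theorem can therefore be applied a second time.

**Theorem 3.2.** *Under Assumptions 1–3, the bounded Lipschitz distance between the $P^*$-law of*
$$
\big(\sqrt n(\hat\theta^*-\hat\theta),\ \sqrt n(\hat F^*-\hat F)\big)
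$$
*and the law of $(\zeta,\mathbb F)$ tends to zero in probability.*

**Remark 3.1** (Heavy-tailed innovations). If the tail index of $\eta_t$ is below four, the Gaussian QMLE has a non-normal limit, and Hall and Yao (2003) resort to resampling fewer than $n$ observations. Under the Student-$t$ criterion, Theorem 3.2 justifies the ordinary recursive bootstrap even when $\eta_t$ has no mean.

## 4 Multi-period value-at-risk

Fix a horizon $h\ge1$ and a level $\tau\in(0,1)$. The target $V_n$ is the $\tau$th quantile of $y_{n+1}+\dots+y_{n+h}$ given $y_n,y_{n-1},\dots$, so that the VaR is $-V_n$.

For $\lambda=(b_1,\dots,b_h,c_1,\dots,c_{h-1})'$ and $e\in\mathbb R^h$, define $v_k>0$ and $R$ by
$$
v_k^2=b_k+\sum_{j<k}c_{k-j}v_j^2e_j^2,\qquad R(\lambda,e)=\sum_{k=1}^hv_ke_k .
$$
For a distribution function $H$, put
$$
G(x,\lambda,H)=H^{\otimes h}\{e:R(\lambda,e)\le x\},\qquad Q(\lambda,H)=\inf\{x:G(x,\lambda,H)\ge\tau\}.
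$$
Let $\lambda_n(\theta)$ have entries $b_k=c_0(\theta)+\sum_{i\ge k}c_i(\theta)y_{n+k-i}^2$ and $c_k=c_k(\theta)$. Let $\tilde\lambda_n(\theta)$ be its version with $y_t=0$ for $t\le0$. The target, its FHS estimator and the bootstrap replicate are
$$
V_n=Q(\lambda_n(\theta_0),F),\qquad\hat V_n=Q(\tilde\lambda_n(\hat\theta),\hat F),\qquad\hat V_n^*=Q(\tilde\lambda_n(\hat\theta^*),\hat F^*).
$$
The function $\tilde\lambda_n$ always uses the original returns, so each replicate forecasts from the observed state of the market. For $h=1$ we recover $\hat V_n=\tilde\sigma_{n+1}(\hat\theta)\hat F^{-1}(\tau)$.

Let $q_b^*$ be the $b$th quantile of $\hat V_n^*-\hat V_n$ under $P^*$. For $a\in(0,1)$, consider the intervals
$$
[\hat V_n-q^*_{1-a/2},\ \hat V_n-q^*_{a/2}]\qquad\text{and}\qquad[\hat V_n+q^*_{a/2},\ \hat V_n+q^*_{1-a/2}].\tag{4.1}
$$

**Theorem 4.1.** *Under Assumptions 1–3, there is a strictly stationary sequence $\Sigma_n>0$, defined by (A.7), with the following properties.*

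*(i) $\sqrt n(\hat V_n-V_n)/\Sigma_n^{1/2}\rightsquigarrow N(0,1)$.*

*(ii) With $\Phi$ the standard normal distribution function,*
$$
\sup_x\big|P^*\{\sqrt n(\hat V_n^*-\hat V_n)/\Sigma_n^{1/2}\le x\}-\Phi(x)\big|\to_p0 .
$$

*(iii) Each interval in (4.1) covers $V_n$ with probability tending to $1-a$.*

*Parts (i) and (iii) remain true conditionally on $\{(y_n,\dots,y_{n-k})\in B\}$, for any fixed $k$ and any fixed Borel set $B$ for which this event has positive probability.*

The variance $\Sigma_n$ changes with the recent returns and does not converge. The bootstrap tracks it without estimating any density. By the last statement of the theorem, the nominal coverage is attained separately after calm and after turbulent spells.

## 5 Conclusion and discussion

We have shown that the recursive residual bootstrap is valid for GARCH models of any order and for the FHS estimator of the VaR at any fixed horizon. Strict stationarity is the only stability condition used, and a robust criterion reduces the moment requirement on the innovations to a fractional one.

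Several questions are not settled here. Firstly, we treat model (1.1), whereas the fixed-design result of Beutner et al. (2024) covers a wider class of volatility functions. Secondly, zero coefficients and nonstationary models are excluded. Thirdly, the expected shortfall would require a weighted version of (3.2). Lastly, our results are of first order, so they do not rank the two designs or the two intervals in (4.1).

## Appendix: Technical proofs

Sections A.1–A.3 prove the theorems. They rely on four lemmas, which are stated and proved in Section A.4. The constants $C<\infty$ and $\rho\in(0,1)$ may be increased from one occurrence to the next. We write $\mathcal F_t=\sigma(U_s:s\le t)$, and a subscript $n$ marks volatilities of the series $\{y_{n,t}\}$. The symbol $\partial$ without a subscript denotes differentiation in $\theta$.

Uniformly over $\Theta$, the polynomial $B_\theta$ has no zeros in some disc of radius greater than one. Hence $c_k(\theta)$ and its first two derivatives are bounded by $C\rho^k$. Also, $\tilde\sigma_t^2(\theta)\ge\underline\omega=\min_\Theta\omega>0$. By Assumption 1, $\psi$ is strictly increasing in $|x|$, and
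$$
\psi(ax)\le a^m\psi(x)\quad(a\ge1),\qquad0\le L(x)\le L(1)+\psi(x)\log^+|x| .\tag{A.1}
$$

### A.1 Proof of Theorem 3.1

**Preliminaries.** By (R2), $\eta_{n,t}\to\eta_t$ almost surely. By (R1), the variables $\Upsilon(\eta_{n,t})$ are uniformly integrable. Hence $E|\psi(\eta_{n,t})-\psi(\eta_t)|^2\to0$.

Take the ball $\mathcal N$ and the envelope $W_{n,t}$ from Lemma A.2 with $r=4(m+2)$. Lemma A.1 gives
$$
\sup_{\theta\in\Theta}\|\partial^j\tilde\sigma_{n,t}^2(\theta)-\partial^j\sigma_t^2(\theta)\|\to_p0\quad\text{as }\min(n,t)\to\infty,\qquad j=0,1,2.\tag{A.2}
$$
We repeatedly use the following fact. Suppose that $\{\xi_t\}$ is stationary, ergodic and integrable, that $\{\xi_{n,t}\}$ is uniformly integrable, and that $\xi_{n,t}-\xi_t\to_p0$ as $\min(n,t)\to\infty$. Then $n^{-1}\sum_tE|\xi_{n,t}-\xi_t|\to0$, and so
$$
n^{-1}\sum_{t=1}^n\xi_{n,t}\to_pE\xi_t .\tag{A.3}
$$

The effect of the starting values is measured by $\varpi_{n,t}=\sigma_{n,t}/\tilde\sigma_{n,t}(\theta_n)$. With $\bar y_{n,t}$ as in Lemma A.1,
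$$
1\le\varpi_{n,t}\le1+C\rho^t\varsigma_n,\qquad\varsigma_n=\sum_{j\ge0}\rho^j\bar y_{n,-j}^2=O_p(1).
$$
All the claims concern convergence in probability. It therefore suffices to argue on the $\mathcal F_0$-measurable event $\{\varsigma_n\le K\}$ for arbitrary fixed $K$. On this event, $\varpi_{n,t}\le1+C\rho^t$.

**Step 1: Identification.** If $d_0+\sum_{k\ge1}d_ky_{t-k}^2=0$ almost surely for a geometrically decaying sequence $\{d_k\}$, then all $d_k$ vanish. Otherwise, for the first $k\ge1$ with $d_k\neq0$, the variable $\eta_{t-k}^2$ would be $\mathcal F_{t-k-1}$-measurable.

Thus $\sigma_t(\theta)=\sigma_t(\theta_0)$ almost surely implies $A_\theta B_{\theta_0}=A_{\theta_0}B_\theta$ and $c_0(\theta)=c_0(\theta_0)$. By coprimality, $B_{\theta_0}$ divides $B_\theta$. Since $B_{\theta_0}$ has degree $p$ and both polynomials equal one at the origin, they coincide. It follows that $\theta=\theta_0$.

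Similarly, $u'D_t=0$ almost surely implies $\dot AB_{\theta_0}=A_{\theta_0}\dot B$ and $\dot c_0=0$, where dots denote derivatives in the direction $u$. Then $\dot B$ is a constant multiple of $B_{\theta_0}$. As $\dot B(0)=0$, we get $\dot B=0$, then $\dot A=0$, and finally $u=0$. So $J$ is positive definite.

**Step 2: Consistency.** Let $\ell_{n,t}(\theta)$ be the summand in (2.1) for the series $\{y_{n,t}\}$, and let
$$
\ell_t(\theta)=\log\sigma_t(\theta)+L(y_t/\sigma_t(\theta)).
$$
Both are at least $\frac12\log\underline\omega$. By (A.1), (R1) and Lemma A.1, the variables $\ell_{n,t}(\theta_n)=\log\tilde\sigma_{n,t}(\theta_n)+L(\eta_{n,t}\varpi_{n,t})$ are bounded in $L^{3/2}$. Hence (A.3) gives
$$
n^{-1}\sum_t\ell_{n,t}(\theta_n)\to_pE\ell_t(\theta_0)<\infty .
$$

The function $u\mapsto u+EL(\eta_te^{-u})$ has derivative $1-E\psi(\eta_te^{-u})$, which is strictly increasing and vanishes at zero. Conditioning on $\mathcal F_{t-1}$ and using Step 1, we find that $E\ell_t(\theta)>E\ell_t(\theta_0)$ for $\theta\ne\theta_0$. By monotone convergence, each such $\theta$ has a neighborhood $\mathcal V$ in $\Theta$ and a constant $K_1$ for which
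$$
E\min\Big\{\inf_{\mathcal V}\ell_t,\,K_1\Big\}>E\ell_t(\theta_0).
$$
The variables $\min\{\inf_{\mathcal V}\ell_{n,t},K_1\}$ are bounded, and (A.3) applies to them by (A.2) and Lemma A.1. Finitely many sets $\mathcal V$ cover the complement of any open neighborhood of $\theta_0$. Therefore $\hat\theta\to_p\theta_0$. In particular, (2.2) holds with probability tending to one.

**Step 3: Proof of (3.1).** Put $D_{n,t}=\partial\log\tilde\sigma_{n,t}(\theta_n)$. Then
$$
\partial\ell_{n,t}(\theta_n)=\{1-\psi(\eta_{n,t}\varpi_{n,t})\}D_{n,t}.
$$
By (A.1), $|\psi(\eta_{n,t}\varpi_{n,t})-\psi(\eta_{n,t})|\le C\rho^t\psi(\eta_{n,t})$. So replacing $\varpi_{n,t}$ by one changes the sum over $t$ by $O_p(1)$.

By (R1), the variables
$$
\{1-\psi(\eta_{n,t})\}D_{n,t}-\{1-\psi(\eta_t)\}D_t
$$
are martingale differences. Their second moments are bounded and tend to zero as $\min(n,t)\to\infty$. This follows from the independence of $U_t$ and $\mathcal F_{t-1}$, the $L^2$ convergence of $\psi(\eta_{n,t})$, (A.2) and Lemma A.2. Consequently,
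$$
n^{-1/2}\sum_t\partial\ell_{n,t}(\theta_n)=-n^{-1/2}\sum_t\{\psi(\eta_t)-1\}D_t+o_p(1).
$$

Writing $\tilde\sigma=\tilde\sigma_{n,t}(\theta)$, the Hessian is
$$
\partial^2\ell_{n,t}(\theta)=\{1-\psi(y_{n,t}/\tilde\sigma)\}\,\partial^2\log\tilde\sigma+\chi(y_{n,t}/\tilde\sigma)\,(\partial\log\tilde\sigma)(\partial\log\tilde\sigma)'.
$$
On $\mathcal N$ its norm is at most $C\{1+\psi(\eta_{n,t})\}W_{n,t}^{m+2}$, which is bounded in $L^2$. For any $\delta_n\to0$, (A.2) and (A.3) thus give
$$
n^{-1}\sum_t\sup_{\|\theta-\theta_0\|\le\delta_n}\|\partial^2\ell_{n,t}(\theta)-\partial^2\ell_t(\theta_0)\|\to_p0 .
$$
Since $E\partial^2\ell_t(\theta_0)=\kappa J$, expanding the first-order condition around $\theta_n$ proves (3.1).

**Step 4: Proof of (3.2).** Let $a_t(u)=\log\{\tilde\sigma_{n,t}(\theta_n+u/\sqrt n)/\sigma_{n,t}\}$ and $\hat u=\sqrt n(\hat\theta-\theta_n)=O_p(1)$. Then
$$
\hat F(x)=n^{-1}\sum_tI\{\eta_{n,t}\le xe^{a_t(\hat u)}\}.
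$$
The terms with $t\le n^{1/4}$ contribute at most $n^{-1/4}$ to $\sqrt n\hat F$. For $t>n^{1/4}$ and $u$ in a fixed bounded set, Lemma A.2 yields
$$
|a_t(u)-D_{n,t}'u/\sqrt n|\le CW_{n,t}/n.\tag{A.4}
$$

Cover the bounded set by finitely many balls of radius $\epsilon$, with centers $u_i$. On the $i$th ball and for large $n$, $\sqrt na_t(u)$ lies between the $\mathcal F_{t-1}$-measurable variables
$$
d_{n,t}^\pm=D_{n,t}'u_i\pm2\epsilon W_{n,t}.
$$
For each $x$, the indicator $I(\eta_{n,t}\le xe^a)$ is monotone in $a$. We may therefore apply Lemma A.3 to $d_{n,t}^+$ and $d_{n,t}^-$ and sandwich. We have $n^{-1}\sum_tD_{n,t}\to_p\mu=ED_t$ and $n^{-1}\sum_tW_{n,t}=O_p(1)$, and $xf(x)$ is bounded. Letting $\epsilon\to0$ gives, uniformly in $x$,
$$
\sqrt n\{\hat F(x)-F_n(x)\}=n^{-1/2}\sum_t\{I(\eta_t\le x)-F(x)\}+xf(x)\mu'\hat u+o_p(1).
$$

Let $\bar\theta$ be $\theta_0$ with its $\beta$-coordinates set to zero. Homogeneity gives $\bar\theta'D_t=1/2$. Hence $\mu=2J\bar\theta$ and $\mu'J^{-1}D_t=1$. Substituting (3.1) now proves (3.2).

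**Step 5: The remaining claims.** The summands in (3.1) and (3.2) are stationary ergodic martingale differences with finite variance, so the finite-dimensional distributions converge to Gaussian limits. Tightness and $\mathbb F\in C_0$ follow from Donsker's theorem and $xf(x)\in C_0$.

Since $\max_{t\le n}W_{n,t}=o_p(\sqrt n)$, we have $\max_{t\le n}|a_t(\hat u)|=O_p(1)$, and (A.4) gives $\max_{n^{1/4}<t\le n}|a_t(\hat u)|=o_p(1)$. By (A.1),
$$
e^{-C|a|}\Upsilon(x)\le\Upsilon(xe^a)\le e^{C|a|}\Upsilon(x).
$$
Applying (A.3) to $\Upsilon(\eta_{n,t})$ then shows that $\int\Upsilon\,d\hat F\to_p\int\Upsilon\,dF$. $\square$

### A.2 Proof of Theorem 3.2

Apply Theorem 3.1 to the constant sequence $(\theta_0,F)$. The vector
$$
S_n=\Big(\sqrt n(\hat\theta-\theta_0),\ \sqrt n(\hat F-F),\ I\Big\{\int\psi\,d\hat F=1\Big\},\ \int\Upsilon\,d\hat F\Big)
$$
converges weakly to $(\zeta,\mathbb F,1,\int\Upsilon\,dF)$. By Skorokhod's representation theorem, there are copies of $S_n$ that converge almost surely. Almost every realization of the corresponding sequence $(\hat\theta,\hat F)$ is regular.

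Given $(\hat\theta,\hat F)$, the bootstrap series has the law of $\{y_{n,t}\}$ with $(\theta_n,F_n)=(\hat\theta,\hat F)$ and the zero start. By Theorem 3.1, the distance in Theorem 3.2 tends to zero almost surely for the copies. This distance is a function of $S_n$, so it tends to zero in probability for the original variables. $\square$

### A.3 Proof of Theorem 4.1

Write $\dot\lambda_n=\partial\lambda_n(\theta_0)/\partial\theta'$, $X_n=(\lambda_n(\theta_0),\dot\lambda_n)$ and $Y_n=1+\sum_{k\ge0}\rho^ky_{n-k}^2$. The sequence $(X_n,Y_n)$ is stationary, and all entries of $\lambda_n(\theta_0)$ are positive. For $\theta$ near $\theta_0$,
$$
\|\tilde\lambda_n(\theta)-\lambda_n(\theta_0)-\dot\lambda_n(\theta-\theta_0)\|\le C\|\theta-\theta_0\|^2Y_n+C\rho^nY_0 .\tag{A.5}
$$

**The variance.** Let $\dot Q_\lambda$ and $\Lambda_\lambda$ be the linear maps in Lemma A.4. For fixed $(\lambda,\dot\lambda)$, define
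$$
\phi(v)=\sum_{k=1}^hP\{R(\lambda,e)\le Q(\lambda,F)\mid e_k=v\},\qquad e\sim F^{\otimes h}.
$$
Then $\Lambda_\lambda(I(v\le\cdot)-F)=\phi(v)-h\tau$. Applying $\dot Q_\lambda$ to the leading terms of (3.1) and (3.2) shows that $\dot Q_\lambda(\dot\lambda\zeta,\mathbb F)$ is centered normal. Its variance is the second moment of
$$
\frac1{\partial_xG}\Big[\big\{(\partial_\lambda G)'\dot\lambda J^{-1}D_t+\Lambda_\lambda(xf)\big\}\frac{\psi(\eta_t)-1}{\kappa}+\phi(\eta_t)-h\tau\Big].\tag{A.6}
$$
Denote this variance by $\Sigma(\lambda,\dot\lambda)$, and set
$$
\Sigma_n=\Sigma(X_n).\tag{A.7}
$$
By Lemma A.4, $\dot Q_\lambda(\dot\lambda\zeta,\mathbb F)$ is almost surely continuous in $(\lambda,\dot\lambda)$. As these variables are centered normal, $\Sigma$ is continuous.

To see that $\Sigma>0$, note that $D_t$ is independent of $\eta_t$ and that $\psi$ is even. If (A.6) vanished almost surely, $\phi$ would agree with an even function almost everywhere. However, changing $e_k$ from $v>0$ to $-v$ leaves all $v_j$ unchanged and lowers $R$. So each term of $\phi$ is at least as large at $-v$ as at $v$. The term with $k=h$ tends to one at $-\infty$ and to zero at $+\infty$. Hence $\phi(-v)>\phi(v)$ for all large $v$, which is a contradiction.

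**Part (i).** Deleting the last $\lfloor n^{1/4}\rfloor$ summands from (3.1) and (3.2) changes them by $o_p(1)$. The truncated sums are independent of the last $\lfloor n^{1/4}\rfloor$ uniforms. The vector $(X_n,Y_n,I\{(y_n,\dots,y_{n-k})\in B\})$ is a fixed measurable function of $(U_n,U_{n-1},\dots)$, so it differs by $o_p(1)$ from a function of those last uniforms. It is therefore asymptotically independent of $S_n$.

Use (A.5), Lemma A.4 and the extended continuous mapping theorem (van der Vaart and Wellner, 1996, Theorem 1.11.1). They give
$$
\sqrt n(\hat V_n-V_n)\rightsquigarrow\dot Q_\lambda(\dot\lambda\zeta,\mathbb F),
$$
jointly with that vector. Here $(\lambda,\dot\lambda)$ is the limit of $X_n$, and the limit of the vector is independent of $(\zeta,\mathbb F)$. Dividing by $\Sigma(X_n)^{1/2}$ proves (i) and its conditional version.

**Part (ii).** Take copies of the data for which $(S_n,X_n,Y_n,\sqrt n\rho^nY_0)$ converges almost surely. This is possible by Skorokhod's theorem, with the rest of each sample drawn from its conditional law. Fix a realization, and let $(\lambda,\dot\lambda)$ be the limit of $X_n$.

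Suppose that $u_n\to u$, that $g_n\to g\in C_0$ uniformly, and that $\hat F+g_n/\sqrt n$ is a distribution function. Apply (A.5) and Lemma A.4 to both terms below, each compared with $V_n$. By linearity,
$$
\sqrt n\big\{Q(\tilde\lambda_n(\hat\theta+u_n/\sqrt n),\hat F+g_n/\sqrt n)-\hat V_n\big\}\to\dot Q_\lambda(\dot\lambda u,g).
$$
The realized sequence $(\hat\theta,\hat F)$ is regular. Theorem 3.1 and the extended continuous mapping theorem thus show that the $P^*$-law of $\sqrt n(\hat V_n^*-\hat V_n)$ converges to $N(0,\Sigma(\lambda,\dot\lambda))$. Since $\Sigma_n\to\Sigma(\lambda,\dot\lambda)>0$, part (ii) follows from Pólya's theorem.

**Part (iii).** By (ii), $\sqrt nq_b^*/\Sigma_n^{1/2}\to_p\Phi^{-1}(b)$ for every $b\in(0,1)$. Combining this with (i) and the symmetry of $\Phi$ proves (iii) and its conditional version. $\square$

### A.4 Lemmas

Lemma A.1 provides the coupling and Lemma A.2 provides moment bounds. For a fixed model, the arguments behind these bounds are those of Berkes et al. (2003) and Francq and Zakoïan (2004). Lemma A.3 handles the discrete innovation law, and Lemma A.4 differentiates the multi-period quantile. The first three lemmas are stated under the conditions of Theorem 3.1 and for all large $n$.

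**Lemma A.1.** *The model with coefficients $\theta_n$ and innovations $\eta_{n,t}$ has a stationary solution $\bar y_{n,t}$, and $|y_{n,t}|\le|\bar y_{n,t}|$. For some $s\in(0,1)$, $E|\bar y_{n,t}|^{2s}\le C$. For every $\rho_1\in(0,1)$, as $\min(n,t)\to\infty$,*
$$
|y_{n,t}-y_t|+\sum_{k\ge1}\rho_1^k\,|y_{n,t-k}^2I(k<t)-y_{t-k}^2|\to_p0 .
$$

**Lemma A.2.** *For every $r\ge1$ there are a ball $\mathcal N$ around $\theta_0$ and $\mathcal F_{t-1}$-measurable variables $W_{n,t}\ge1$ with $EW_{n,t}^r\le C$ such that, for all $\theta,\theta'\in\mathcal N$,*
$$
\frac{\tilde\sigma_{n,t}(\theta')}{\tilde\sigma_{n,t}(\theta)}+\|\partial\log\tilde\sigma_{n,t}(\theta)\|+\|\partial^2\log\tilde\sigma_{n,t}(\theta)\|\le W_{n,t}.
$$
*The same bounds hold for $\sigma_t(\theta)$.*

**Lemma A.3.** *If $d_{n,t}$ is $\mathcal F_{t-1}$-measurable and $Ed_{n,t}^4\le C$, then, uniformly in $x$,*
$$
\frac1{\sqrt n}\sum_{t=1}^n\big[I\{\eta_{n,t}\le xe^{d_{n,t}/\sqrt n}\}-F_n(x)\big]=\frac1{\sqrt n}\sum_{t=1}^n\{I(\eta_t\le x)-F(x)\}+\frac{xf(x)}n\sum_{t=1}^nd_{n,t}+o_p(1).
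$$

The last lemma needs some notation. Let $\mathcal A_k(x,\lambda,e)$ be the set of values of $e_k$ for which $R(\lambda,e)\le x$, with the other coordinates of $e$ held fixed. These sets are the one-dimensional sections of a semialgebraic set. Hence each is a union of at most $N_h$ intervals, where $N_h$ depends only on $h$ (van den Dries, 1998, Chapter 3).

For $g\in D[-\infty,\infty]$, let $g[\cdot]$ be the additive set function on finite unions of intervals determined by $g[(a,b]]=g(b)-g(a)$ and the one-sided limits of $g$. Define
$$
\Lambda_\lambda(g)=\sum_{k=1}^h\int g[\mathcal A_k(Q(\lambda,F),\lambda,e)]\,dF^{\otimes(h-1)} .
$$
This map is linear, and $|\Lambda_\lambda(g)|\le2hN_h\sup_x|g(x)|$.

**Lemma A.4.** *Let Assumption 2 hold and $\lambda\in(0,\infty)^{2h-1}$. Suppose that $\lambda^{(n)}\to\lambda$ and $l_n\to l$, and that $H_n$ are distribution functions with $\sqrt n(H_n-F)\to g\in C_0$ uniformly. Then*
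$$
\sqrt n\big\{Q(\lambda^{(n)}+l_n/\sqrt n,H_n)-Q(\lambda^{(n)},F)\big\}\to\dot Q_\lambda(l,g):=-\frac{(\partial_\lambda G)'l+\Lambda_\lambda(g)}{\partial_xG},
$$
*where the derivatives of $G$ are taken at $(Q(\lambda,F),\lambda,F)$. For $g\in C_0$, $\dot Q_\lambda(l,g)$ is continuous in $(\lambda,l)$.*

**Proof of Lemma A.1.** Choose $k_0$ with $E\log\|M_{k_0}\cdots M_1\|<0$. Since $\|M_t\|\le C(1+\eta_t^2)$, the product has a finite moment of order $\iota/2$. Differentiating in $s$ at zero shows that $E\|M_{k_0}\cdots M_1\|^s<1$ for some $s\in(0,\iota/4]$.

The matrices $M_{n,t}$ built from $(\theta_n,\eta_{n,t})$ converge to $M_t$ almost surely. By (R1), any product of a fixed number of them has a bounded moment of order $2s$. Hence $E\|M_{n,k_0}\cdots M_{n,1}\|^s$ is eventually bounded away from one. Independence and submultiplicativity then give
$$
E\|M_{n,k}\cdots M_{n,1}\|^s\le C\rho^k,\qquad k\ge1 .
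$$

It follows that
$$
\bar Z_{n,t}=\sum_{k\ge0}M_{n,t}\cdots M_{n,t-k+1}N_{n,t-k}
$$
is a stationary solution with $E\|\bar Z_{n,t}\|^s\le C$. Each term of the series converges in $L^s$ to the corresponding term for $Z_t$, and the tails are uniformly small. So $E\|\bar Z_{n,t}-Z_t\|^s\to0$, and this expectation does not depend on $t$.

Under the zero start, $0\le Z_{n,0}\le\bar Z_{n,0}$ coordinatewise, and
$$
\bar Z_{n,t}-Z_{n,t}=M_{n,t}\cdots M_{n,1}(\bar Z_{n,0}-Z_{n,0}).
$$
This difference is nonnegative, and its $s$th moment is at most $C\rho^t$. Thus $\sigma_{n,t}-\sigma_t\to_p0$, and hence $y_{n,t}-y_t\to_p0$, as $\min(n,t)\to\infty$. For the weighted sum in the lemma, use $(\sum_ka_k)^s\le\sum_ka_k^s$, take expectations, and apply dominated convergence in $k$. $\square$

**Proof of Lemma A.2.** For $k\ge1$, $c_k(\theta)$ is a polynomial of degree at most $k$ with nonnegative coefficients. All coordinates of $\theta_0$ are positive. Given $\epsilon>0$, we can therefore choose $\mathcal N$ so that, on $\mathcal N$,
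$$
c_k(\theta')\le(1+\epsilon)^kc_k(\theta),\qquad\|\partial^jc_k(\theta)\|\le Ck^jc_k(\theta)\quad(j=1,2).
$$
Moreover, for $k<t$,
$$
\frac{c_k(\theta)y_{n,t-k}^2}{\tilde\sigma_{n,t}^2(\theta)}\le\min(1,C\rho^k\bar y_{n,t-k}^2)\le(C\rho^k\bar y_{n,t-k}^2)^{s/(2r)} .
$$
Hence the ratio $\tilde\sigma_{n,t}^2(\theta')/\tilde\sigma_{n,t}^2(\theta)$ and the quantities $\|\partial^j\tilde\sigma_{n,t}^2(\theta)\|/\tilde\sigma_{n,t}^2(\theta)$, $j=1,2$, are all bounded by
$$
w_{n,t}=C\Big\{1+\sum_{k\ge1}k^2(1+\epsilon)^k(\rho^k\bar y_{n,t-k}^2)^{s/(2r)}\Big\}.
$$
Take $\epsilon$ with $(1+\epsilon)\rho^{s/(2r)}<1$. Minkowski's inequality and Lemma A.1 give $Ew_{n,t}^{2r}\le C$, so $W_{n,t}=Cw_{n,t}^2$ has the required properties. The truncation played no role, and the same argument covers $\sigma_t(\theta)$. $\square$

**Proof of Lemma A.3.** Put $p_t(x)=F_n(xe^{d_{n,t}/\sqrt n})$. The indicator on the left-hand side equals $I\{U_t\le p_t(x)\}$, while $I(\eta_t\le x)=I\{U_t\le F(x)\}$.

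The functions $g$ and $xf(x)$ belong to $C_0$, so on each half-line they are uniformly continuous in $\log|x|$. Also, $\max_t|d_{n,t}|=o_p(\sqrt n)$ and
$$
F(xe^a)-F(x)=\int_0^axe^vf(xe^v)\,dv .
$$
Together with (R2), this gives, uniformly in $t$ and $x$,
$$
\sqrt n\{p_t(x)-F_n(x)\}=xf(x)d_{n,t}+o_p(1)(1+|d_{n,t}|).\tag{A.8}
$$
In particular, $\sup_x\sum_t|p_t(x)-F(x)|=O_p(\sqrt n)$.

For fixed $x$, consider the martingale sum
$$
\mathcal M(x)=\sum_t\big[I\{U_t\le p_t(x)\}-I\{U_t\le F(x)\}-p_t(x)+F(x)\big].
$$
Its increments are bounded by one in absolute value, and their conditional variances are at most $|p_t(x)-F(x)|$. Freedman's (1975) inequality gives
$$
P\Big\{|\mathcal M(x)|>\epsilon\sqrt n,\ \sum_t|p_t(x)-F(x)|\le K\sqrt n\Big\}\le2\exp\Big\{-\frac{\epsilon^2\sqrt n}{2(K+\epsilon)}\Big\}.
$$
A union bound and (A.8) prove the expansion uniformly over the points $x_j=F^{-1}(j/n)$, $0\le j\le n$, where $x_0=-\infty$ and $x_n=\infty$.

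It remains to fill the gaps. The sum $n^{-1/2}\sum_tI\{U_t\le p_t(x)\}$ is nondecreasing in $x$, and it is being compared with
$$
\sqrt nF_n(x)+n^{-1/2}\sum_t\{I(\eta_t\le x)-F(x)\}+xf(x)\,n^{-1}\sum_td_{n,t}.
$$
The largest oscillation of this function over the cells $[x_j,x_{j+1}]$ is $o_p(1)$. This follows from (R2), the asymptotic equicontinuity of the uniform empirical process, and the uniform continuity of $g$ and $xf(x)$ as functions of $F(x)$. Monotonicity therefore extends the expansion to all $x$. $\square$

**Proof of Lemma A.4.** We first show that $G(x,\lambda,F)$ is continuously differentiable. Integrating over $e_h$ gives
$$
G(x,\lambda,F)=EF(w),\qquad w=\Big(x-\sum_{k<h}v_ke_k\Big)\Big/v_h .
$$
For fixed $e$, $v_k^2$ is a polynomial in $\lambda$ of degree at most $k$ with nonnegative coefficients. So $\|\partial_\lambda\log v_k\|\le C$, locally uniformly in $\lambda$ and uniformly in $e$. Since $v_h^2\ge c_{h-k}v_k^2e_k^2$, we also have $\sum_{k<h}v_k|e_k|\le Cv_h$. It follows that
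$$
|\partial_xw|+\|\partial_\lambda w\|\le C(1+|w|).
$$
As $(1+|w|)f(w)$ is bounded, dominated convergence shows that $G(\cdot,\cdot,F)$ is continuously differentiable, with $\partial_xG=E\{f(w)/v_h\}>0$. By the implicit function theorem, $Q(\cdot,F)$ is continuously differentiable, with gradient $-\partial_\lambda G/\partial_xG$.

Next, let $\lambda'_n\to\lambda$ and $x_n\to x=Q(\lambda,F)$, and write $g_n=\sqrt n(H_n-F)$. Replacing the coordinates one at a time gives
$$
\sqrt n\{G(x_n,\lambda'_n,H_n)-G(x_n,\lambda'_n,F)\}=\sum_{k=1}^h\int g_n[\mathcal A_k(x_n,\lambda'_n,e)]\,dH_n^{\otimes(k-1)}\,dF^{\otimes(h-k)} .\tag{A.9}
$$
Each section has at most $N_h$ intervals, so $g_n$ may be replaced by $g$ at a cost of $o(1)$.

Use the quantile coupling to realize the integration variables as vectors $e^{(n)}$ that converge almost surely to $e\sim F^{\otimes(h-1)}$. Since $G(\cdot,\lambda,F)$ is continuous, for almost every $e$ the set of $e_k$ with $R(\lambda,e)=x$ is $F$-null. For such $e$, the continuity of $R$ implies
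$$
F\big\{\mathcal A_k(x_n,\lambda'_n,e^{(n)})\,\triangle\,\mathcal A_k(x,\lambda,e)\big\}\to0 .
$$
Both differences of these two sets consist of boundedly many intervals, and $g$ is uniformly continuous as a function of $F$. Hence the integrands in (A.9) converge almost surely. They are also bounded, so (A.9) tends to $\Lambda_\lambda(g)$. The same argument, with the integration performed under $F$, shows that $\Lambda_\lambda(g)$ is continuous in $\lambda$.

Finally, take $\lambda'_n=\lambda^{(n)}+l_n/\sqrt n$ and $x_n=Q(\lambda'_n,F)+z/\sqrt n$. For every fixed $z$,
$$
G(x_n,\lambda'_n,H_n)=\tau+n^{-1/2}\{z\,\partial_xG+\Lambda_\lambda(g)+o(1)\}.
$$
Since $G$ is nondecreasing in $x$, it follows that
$$
\sqrt n\{Q(\lambda'_n,H_n)-Q(\lambda'_n,F)\}\to-\Lambda_\lambda(g)/\partial_xG .
$$
Adding the expansion of $Q(\cdot,F)$ between $\lambda^{(n)}$ and $\lambda'_n$ completes the proof. $\square$
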